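\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Aq}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\qb}{\mathbf q}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\detw}{\operatorname{det}_w}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
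\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Superrigidity of quantum tori]
{Superrigidity of quantum tori and embeddings of quantum Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a simple factor of a quantum nilpotent algebra, for instance of $\UU_q^+(\g)$. We prove that every homomorphism from $S$ to an arbitrary quantum torus takes values in a subtorus of rank $\GK S$. This comes from a necessary and sufficient criterion for rigidity that also applies to quantum cluster algebras. We deduce a double centralizer theorem for embeddings between such simple factors, whose analog for Weyl algebras is false, and a splitting theorem for homomorphisms to quantum cluster algebras. The main tool is a noncommutative reciprocity law for Newton polytopes.
\end{abstract}
\maketitle

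\section{Introduction}

Quantized algebras at a generic parameter tend to have far fewer symmetries than their classical limits. The model result is Yakimov's proof \cite{Y} of the conjecture of Andruskiewitsch and Dumas \cite{AD} on the automorphisms of $\UU_q^+(\g)$. It rests on a rigidity theorem for quantum tori, which governs the automorphisms of algebras $R$ with
\begin{equation}\label{sand}
\Aq\subseteq R\subseteq\TT ,
\end{equation}
where $\Aq$ is a quantum affine space and $\TT$ is its quantum torus. Goodearl and Yakimov \cite{GY2} applied that theorem to general quantum nilpotent algebras.

This method needs the inverse of the given map. Without an inverse, there are results on endomorphisms of simple quantum tori by Richard \cite{Ri}, and of simple quantum generalized Weyl algebras by Kitchin and Launois \cite{KL}. Chang, Huang and Li \cite{CHL} studied maps of quantum cluster algebras that are assumed to respect clusters. We know of no general result on arbitrary homomorphisms between algebras \eqref{sand} of different dimensions. In this paper we show that rigidity persists for them. By analogy with lattices in Lie groups, we call this superrigidity.

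The simple factors of $\UU_q^+(\g)$, of quantum matrices and of other quantum nilpotent algebras are regarded as quantum analogs of the Weyl algebras \cite{La,LO}. Our first theorem concerns all of them. It makes no assumption on the base field, or on the rank or the parameters of the target.

\begin{theorem}\label{A}
Let $S$ be a simple factor algebra of a quantum nilpotent algebra. The image of every homomorphism from $S$ to a quantum torus is contained in a subtorus of rank $\GK S$.
\end{theorem}

Thus a realization of $S$ by Laurent polynomials in $q$-commuting variables involves only the least possible number of variables, after a monomial change of coordinates. Nothing like this holds for commutative algebras, as the map $x\mapsto X_1+\dots+X_n$ shows.

The natural generality is the class of \emph{framed algebras} (Definition \ref{framed}). These are the algebras \eqref{sand} that satisfy a nondegeneracy condition. The condition holds for all quantum nilpotent algebras, for all upper quantum cluster algebras, and whenever $\TT$ is simple and uniparameter. We call $R$ \emph{full} if the exponents occurring in its elements do not all lie in a rational half-space through the origin. Simple framed algebras are full.

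\begin{theorem}\label{B}
A framed algebra $R$ is full if and only if every embedding of $R$ in a quantum torus takes values in a subtorus of rank $\GK R$.
\end{theorem}

The general statement, Theorem \ref{main}, allows homomorphisms with kernels. It also applies to those homomorphisms from $\UU_q^+(\g)$ itself that invert its homogeneous prime elements (Corollary \ref{normal}).

As a consequence, quantum Weyl algebras sit inside one another as central simple algebras do, up to finite extensions of skew fields.

\begin{theorem}\label{C}
Let the base field be algebraically closed. Let $S\subseteq B$ be simple factors of two quantum nilpotent algebras, the second of which is uniparameter. Let $C$ be the centralizer of $S$ in $B$. Then:

{\rm(i)} $\GK S+\GK C=\GK B$.

{\rm(ii)} The multiplication map $S\otimes C\to B$ is injective, and $\Fract(B)$ is finite dimensional over $\Fract(S\otimes C)$.

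{\rm(iii)} The centralizer of $C$ in $B$ has the same GK dimension as $S$.
\end{theorem}

This fails for Weyl algebras in characteristic zero. In the second Weyl algebra, $x$ and $\partial_x+y\partial_y$ generate a copy of the first one. Its centralizer is $\KK[y\partial_y]$, which has dimension $1$ instead of $2$.

For quantum cluster algebras as targets, the splitting can be read off from the exchange matrix.

\begin{theorem}\label{D}
Let $R$ be a full framed algebra, embedded in an upper quantum cluster algebra with inverted frozen variables. The exchangeable variables of a seed that occur in the elements of $R$ form a union of connected components of the exchange matrix. Their number is at most $\GK R$.
\end{theorem}

So if the exchange matrix is connected and there are more than $\GK R$ exchangeable variables, then $R$ lies in the frozen torus. Section \ref{cluster} contains a sharper statement and a unique factorization theorem for tensor products.

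The proof goes as follows. Each vertex of the Newton polytope of the image of a cluster determines a lattice of leading exponents. We need its rational span to be the same for all vertices, so we study what happens along an edge. There we complete the target torus, attach an alternating form to the cluster by means of Dieudonn\'e determinants, and evaluate the form in two ways. One evaluation records the jump of the leading exponents. The other splits the form into local terms, each of which is controlled by the fullness of $R$. The resulting reciprocity law is proved in Section \ref{recip}, and Theorems \ref{A} and \ref{B} are derived from it in Section \ref{rigid}. Theorem \ref{C} is proved in Section \ref{central}.

Three ideas in Section \ref{recip} are borrowed. Symbols as commutators in a determinant central extension come from the proof of Weil reciprocity by Arbarello, De Concini and Kac \cite{ADK}. The decomposition into local terms is modeled on Willis's tidy subgroups \cite{W}. The local terms resemble the trailing coefficient modules of Brookes and Groves \cite{BrG}. No theorem from these papers is used.

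We do not classify embeddings between algebras of equal dimension. Nor do we treat arbitrary homomorphisms from $\UU_q^+(\g)$, which is not full and so is not superrigid.

\section{Framed algebras}

\subsection{Quantum tori}\label{tori}
We fix a field $\KK$. Algebras and homomorphisms are unital. For a lattice $N$, a quantum torus $\TT_N$ is an algebra with a basis $\{X^f\mid f\in N\}$ such that $X^0=1$ and $X^fX^g\in\KK^*X^{f+g}$. Its commutation bicharacter $\qb$ is defined by $X^fX^g=\qb(f,g)X^gX^f$. The torus is \emph{uniparameter} if $\qb=q^\Lambda$ for an integral form $\Lambda$ and a non-root of unity $q$. A sublattice $W$ spans a \emph{subtorus} $\TT_W$.

The algebra $\TT_N$ is a noetherian domain of GK dimension $\rank N$. Its units are the nonzero multiples of the $X^f$, which we call monomials. Its center is spanned by the $X^f$ with $f\in\Ker\qb$, and every nonzero ideal contains a nonzero central element \cite{MP}.

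Fix a total group order on $N$. For $a\ne0$ let $v(a)$ be the largest element of the support of $a$. This \emph{leading exponent} extends to a homomorphism $\Fract(\TT_N)^*\to N$. If $ab=cba$ with $c\in\KK^*$, then
\begin{equation}\label{comm}
c=\qb(v(a),v(b)).
\end{equation}
The Newton polytope of $a$ is the convex hull of its support. Each vertex equals $v(a)$ for some order, and the Newton polytope of a product is the Minkowski sum of those of the factors.

\subsection{Frames}
Let $M=\Zset^d$, with standard basis $e_i$, and let $M_+=\Zset_{\ge0}^d$. We write $Y^m$ for the basis of a quantum torus $\TT_M$, put $Y_i=Y^{e_i}$, and let $\Aq$ be the span of the $Y^m$ with $m\in M_+$.

\begin{definition}\label{framed}
A \emph{framed algebra} is an algebra $R$ with $\Aq\subseteq R\subseteq\TT_M$ for which there are a homomorphism $\wt\colon M\to G$ to a lattice and a nonzero homomorphism $\chi\colon\KK^*\to\Qset$ such that:

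(i) $R$ is a graded subalgebra for the $G$-grading $\deg Y^m=\wt(m)$;

(ii) the alternating form $\omega=\chi\circ\qb$ satisfies $\rad\omega\cap\Ker\wt=0$.

\noindent
We call $R$ \emph{symplectic} if $\omega$ is nondegenerate. In that case one may take $G=0$.
\end{definition}

A nonzero $n\in\Hom(M,\Zset)$ is a \emph{boundary} of $R$ if $n\ge0$ on the supports of all elements of $R$. In that case the elements of $R$ on whose supports $n>0$ form a graded completely prime ideal $I_n$, which contains some $Y_i$. Thus $R$ is full if and only if it has no boundary.

\begin{definition}
A homomorphism $\phi\colon R\to\TT_N$ is \emph{nondegenerate} if $\phi(Y_i)\ne0$ for all $i$, and $\phi(I_n)\TT_N=\TT_N$ for every boundary $n$ of $R$.
\end{definition}

Suppose that all $\phi(Y_i)$ are nonzero. If $R$ is full or $\phi(R)$ is simple, then $\phi$ is nondegenerate; in the second case even $1\in\phi(I_n)$. Since $\TT_M$ is the Ore localization of $R$ at the monomials of $\Aq$, the map $\phi$ extends to $\TT_M\to\Fract(\TT_N)$. For an order on $N$ we abbreviate $v(m)=v(\phi(Y^m))$. By \eqref{comm}, the homomorphism $v\colon M\to N$ preserves the commutation bicharacters. Hence
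\begin{equation}\label{kerv}
\Ker v\subseteq\rad\omega .
\end{equation}

\subsection{Quantum nilpotent algebras}
A \emph{quantum nilpotent algebra}, or CGL extension, is an iterated Ore extension
\[
R=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_s;\sigma_s,\delta_s]
\]
with locally nilpotent $\delta_k$ and a rational action of a torus $H$, subject to two conditions. The $x_k$ are $H$-eigenvectors. For each $k$ there is $h_k\in H$ that acts on $x_1,\dots,x_{k-1}$ as $\sigma_k$, and on $x_k$ by a non-root of unity $\lambda_k$. The algebra is \emph{uniparameter} if the eigenvalues of $\sigma_k$ on the $x_j$, $j<k$, are all powers of one non-root of unity. Examples are $\UU_q^+(\g)$, the quantum Schubert cell algebras and quantum matrices at non-roots of unity \cite{GY1}.

We grade $R$ by the character lattice $G$ of $H$. Two known facts will be used. The largest graded ideal inside a prime ideal of $R$ is completely prime \cite[Theorem II.5.12]{BG}. Every nonzero graded prime ideal contains a homogeneous prime element, that is, a nonzero homogeneous normal element generating a completely prime ideal \cite{LLR}.

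The next lemma is a variant of constructions of Cauchon \cite{Ca} and Goodearl--Yakimov \cite{GY1}.

\begin{lemma}\label{cgl}
Let $J$ be a graded completely prime ideal of a quantum nilpotent algebra $R$. Then $R/J$ is a framed algebra for its $G$-grading. If $R$ is uniparameter, so is the torus of the frame.
\end{lemma}

\begin{proof}
We work in $\Fract(R/J)$, on which $H$ acts. Let $R_k$ be the subalgebra generated by the images of $x_1,\dots,x_k$. Suppose inductively that $\Aq'\subseteq R_{k-1}\subseteq\TT'$, where the generators of $\Aq'$ are homogeneous.

Let $x$ be the image of $x_k$ and let $\sigma$ be the action of $h_k$. The $\sigma$-derivation $\delta(a)=xa-\sigma(a)x$ preserves $R_{k-1}$, hence $\TT'$, and $\sigma\delta=\lambda_k\delta\sigma$. Write $\delta$ as a finite sum of $\sigma$-derivations $\delta_f$ with $\delta_f(Y^m)=\kappa_f(m)Y^fY^m$.

Suppose $\delta_f\neq0$. Then $Y^f$ has the degree of $x_k$, so $\sigma(Y^f)=\lambda_kY^f$. Define a character $\theta$ by $\sigma(Y^m)Y^f=\theta(m)Y^fY^m$. We have
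\[
\kappa_f(m+m')=\kappa_f(m)+\theta(m)\kappa_f(m'),\qquad\theta(f)=\lambda_k\ne1 .
\]
By symmetry in $m$ and $m'$, $\kappa_f$ is a multiple of $1-\theta$. Therefore $\delta(a)=ua-\sigma(a)u$ for some $u\in\TT'$ of the degree of $x_k$. The element $t=x-u$ satisfies $ta=\sigma(a)t$ for $a\in\TT'$.

If $t=0$, then $R_k\subseteq\TT'$ and we keep the frame. Otherwise the automorphism $\rho(a)=t^{-1}\sigma(a)t$ fixes $\TT'$ pointwise and multiplies $t$ by $\lambda_k$. So $\bigoplus_j\TT't^j$ is a quantum torus containing $R_k$. Choose a monomial $Y^m\in\Aq'$ with $Y^mu\in\Aq'$, and add $Y^mt\in R_k$ to the frame. The new commutation factors are eigenvalues of $h_k$ on $\TT'$, which gives the last assertion of the lemma.

Finally choose $\chi$ with $\chi(\lambda_k)\ne0$ for all $k$. Let $m\ne0$ have degree zero, and let $k$ be the step at which $Y^m$ first appears. Then $t^{-1}Y^mt=\rho(Y^m)=\lambda_k^jY^m$ with $j\ne0$. Hence $m\notin\rad\omega$.
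\end{proof}

\section{A reciprocity law}\label{recip}

\subsection{Statement of the main result}
In this section $R$ is a symplectic framed algebra and $\phi\colon R\to\TT_N$ is nondegenerate. Fix a primitive vector $\gamma\in N$, put $Z=X^\gamma$, and write $N=N_0\oplus\Zset\gamma$. Fix also a homomorphism $w\colon N\to\Rset$ with kernel $\Zset\gamma$.

For $0\neq a\in\TT_N$ let $w(a)$ be the maximum of $w$ on the support of $a$. The terms at which it is attained sum to
\[
\ini(a)=p(Z)X^f,\qquad f\in N_0,\quad p\in\KK[Z^{\pm1}].
\]
Let $\ell(a)$ be the difference between the highest and lowest exponents of $p$. Both $w$ and $\ell$ are additive on products. So the formulas
\[
w_\phi(m)=w(\phi(Y^m)),\qquad\ell_\phi(m)=\ell(\phi(Y^m)),\qquad m\in M_+,
\]
extend to linear forms on $M$. For $n\in\Hom(M,\Zset)$ define $z_n\in M\otimes\Qset$ by $\omega(z_n,\cdot)=n$.

\begin{proposition}\label{law}
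In the above setting, $w_\phi(z_{\ell_\phi})=0$.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Completion and volumes}
Let $\PP$ be the ring of series $\sum c_fX^f$ that have, for each real $C$, only finitely many terms with $w(f)>C$. The functions $w$, $\ini$ and $\ell$ extend to $\PP$, and $\PP$ is a domain. The series supported on $N_0$ form a skew field $K$. From now on dimensions are those of right $K$-vector spaces.

Composing the Dieudonn\'e determinant with $w$ gives homomorphisms $\detw\colon GL_s(K)\to\Rset$. They are additive on block triangular matrices and vanish on $GL_s(\KK)$. Gaussian elimination with pivots of maximal $w$ shows that
\begin{equation}\label{had}
\detw g\le sC\quad\text{if all entries of $g$ have }w\le C .
\end{equation}
In particular $\detw$ vanishes on matrices that are invertible over the local ring $\{k\in K\mid w(k)\le0\}$.

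A \emph{volume} on a finite dimensional space $V$ is a real function $\mu$ on its bases such that $\mu(\mathbf eg)=\mu(\mathbf e)+\detw g$. Two volumes differ by a constant. Isomorphisms transport volumes, and $T\mu=\mu-\detw T$ for an automorphism $T$. Volumes $\mu$ on $V/V'$ and $\mu'$ on $V'$ determine a volume $\mu\cdot\mu'$ on $V$, whose value on an adapted basis is the sum of the two values. This product is associative.

\begin{lemma}\label{div}
Let $a\in\PP$ have $\ini(a)=p(Z)X^f$. Then $\{Z^i\mid 0\le i<\ell(a)\}$ is a basis of $\PP/a\PP$. Let $u_j\in\PP$ be elements with $w(u_j)\le0$ whose parts of $w$-degree $0$ form a basis of $\KK[Z^{\pm1}]/(p)$. Then the $u_j$ form a second basis, and the transition matrix has $\detw=0$.
\end{lemma}

\begin{proof}
Dividing $u\in\PP$ by $p$ in each $w$-degree gives $u=\ini(a)u'+r$, where $r\in\sum_{i<\ell(a)}Z^iK$ and both summands have $w\le w(u)$. The error $(\ini(a)-a)u'$ has $w\le w(u)-\epsilon$ for some $\epsilon>0$ that depends only on $a$. By iteration,
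\[
u=au''+\sum_{i<\ell(a)}Z^ik_i,\qquad w(au''),\,w(k_i)\le w(u).
\]
The $Z^i$ are independent modulo $a\PP$, since nonzero elements of $a\PP$ have $\ell\ge\ell(a)$, while nonzero combinations of the $Z^i$ have $\ell<\ell(a)$. Applied to the $u_j$, the formula gives a matrix with entries of $w\le0$ whose part of degree $0$ is invertible over $\KK$.
\end{proof}

\subsection{The symbol}\label{symb}
Call an $(\Aq,K)$-bimodule $L$ \emph{Fredholm} if every $Y^m$, $m\in M_+$, acts injectively with finite dimensional cokernel. Put $\ell_L(m)=\dim L/Y^mL$.

Consider the pairs $(m,\mu)$, where $\mu$ is a volume on $L/Y^mL$. The filtration $L\supseteq Y^mL\supseteq Y^{m+m'}L$ defines a product
\[
(m,\mu)(m',\mu')=(m+m',\ \mu\cdot Y^m\mu').
\]
It is associative, because scalars from $\KK^*$ do not change volumes. The pairs thus form a central extension of $M_+$ by $\Rset$. Its commutator
\[
c_L(m,m')=\mu\cdot Y^m\mu'-\mu'\cdot Y^{m'}\mu\in\Rset
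\]
does not depend on $\mu,\mu'$, and is biadditive and alternating. We extend $\ell_L$ and $c_L$ to $M$ by linearity. If the action on $L$ extends to the monomials of a larger submonoid of $M$, the same formulas compute $\ell_L$ and $c_L$ on that monoid.

For linear forms $n,u$ put $(n\wedge u)(m,m')=n(m)u(m')-n(m')u(m)$.

\begin{lemma}\label{symbol}
{\rm(i)} Both $\ell_L$ and $c_L$ are additive in short exact sequences of Fredholm bimodules.

{\rm(ii)} They do not change on passing to a sub-bimodule of finite codimension.

{\rm(iii)} Let $\Aq$ act on $\PP$ through $\phi$. Then $\ell_\PP=\ell_\phi$ and $c_\PP=\ell_\phi\wedge w_\phi$.
\end{lemma}

\begin{proof}
(i) The sequence stays exact modulo $Y^m$. So volumes for the outer terms give one for the middle term. This is compatible with the product of pairs, as one sees in a basis adapted to both filtrations.

(ii) Let $L\subseteq L'$ have finite codimension, and fix a volume $\nu$ on $L'/L$. The two filtrations of $L'/Y^mL$, through $L$ and through $Y^mL'$, show that $\ell_L=\ell_{L'}$. They also give a bijection $\mu\mapsto\tilde\mu$ from volumes on $L/Y^mL$ to volumes on $L'/Y^mL'$, defined by $\nu\cdot\mu=\tilde\mu\cdot Y^m\nu$. It respects products, since
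\[
\nu\cdot\mu\cdot Y^m\mu'=\tilde\mu\cdot Y^m(\nu\cdot\mu')=\tilde\mu\cdot Y^m\tilde\mu'\cdot Y^{m+m'}\nu .
\]

(iii) The first claim is in Lemma \ref{div}. Let $\mu_m$ be the volume on $\PP/Y^m\PP$ that vanishes on the basis $\{Z^i\}$. Put $a=\phi(Y^m)$ and $\ini(a)=p(Z)X^f$. The volume $\mu_m\cdot Y^m\mu_{m'}$ vanishes on the basis
\[
\{Z^i\mid 0\le i<\ell_\phi(m)\}\cup\{aZ^j\mid 0\le j<\ell_\phi(m')\}.
\]
Multiply the elements of the second set on the right by $X^{-f}$. Their parts of degree $0$ become nonzero multiples of $p(Z)Z^j$. So $\mu_{m+m'}$ vanishes on the resulting basis, by Lemma \ref{div}. Hence
\[
\mu_m\cdot Y^m\mu_{m'}=\mu_{m+m'}-\ell_\phi(m')w_\phi(m),
\]
and the formula for $c_\PP$ follows.
\end{proof}

Since $\omega$ is alternating, there is a linear functional $\tr$ on real alternating forms on $M$ such that $\tr(n\wedge u)=u(z_n)$. Proposition \ref{law} says that $\tr c_\PP=0$.

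\subsection{Intermediate bimodules}
Consider the $(\TT_M,\PP)$-bimodule
\[
\NN=\TT_M\otimes_\Aq\PP=\bigcup_{m\in M_+}Y^{-m}\PP .
\]
It contains $\PP$. Clearing denominators shows that
\begin{equation}\label{one}
r\cdot1=\phi(r)\in\PP\qquad\text{for }r\in R .
\end{equation}
An $(\Aq,\PP)$-sub-bimodule $L$ with $\PP\subseteq L\subseteq\NN$ will be called \emph{intermediate}. It is the directed union of the bimodules $L\cap Y^{-m}\PP$, in which $\PP$ has finite codimension. Hence $L$ is Fredholm, with $\ell_L\le\ell_\phi$ on $M_+$. Put
\[
y=Y_1\cdots Y_d,\qquad|L|=\dim L/yL .
\]

\begin{lemma}\label{drop}
If $L\subseteq L'$ are intermediate and $\dim L'/L=\infty$, then $|L'|<|L|$.
\end{lemma}

\begin{proof}
The element $y$ acts locally nilpotently on $Q=L'/L$. Let $Q_k$ be the kernel of $y^k$ on $Q$. By the snake lemma,
\[
|L'|=|L|-\dim Q_1+\dim Q/yQ ,
\]
and $Q_1$ is finite dimensional. The numbers $\dim Q_{k+1}/Q_k$ are nonincreasing, so they are eventually equal to some $s>0$. For large $k$ we get $\dim Q_k/yQ_{k+1}=\dim Q_1-s$. Thus $\dim Q/yQ\le\dim Q_1-s$.
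\end{proof}

The next lemma evaluates a local term. It is the only place where nondegeneracy of $\phi$ is used.

\begin{lemma}\label{local}
Let $n\in\Hom(M,\Zset)$ be surjective and nonnegative on $M_+$. If an intermediate bimodule $L$ is stable under all $Y^m$ with $n(m)\ge0$, then $\tr c_L=0$.
\end{lemma}

\begin{proof}
Choose $m_0$ with $n(m_0)=1$, and put $V=L/Y^{m_0}L$. The subtorus $\TT_0=\TT_{\Ker n}$ acts on $V$. For $z\in\Ker n$ we have $Y^zL=L$, and therefore
\[
c_L(z,m)=-\detw\bigl(Y^z\mid L/Y^mL\bigr)\qquad\text{if }n(m)\ge0 .
\]
So $c_L$ vanishes on $\Ker n\times\Ker n$. It follows that $c_L=n\wedge u$, where $u(z)=\detw(Y^z\mid V)$ for $z\in\Ker n$. Since $n(z_n)=0$, it suffices to prove that $\detw(Y^z\mid V)=0$ for a generator $z$ of $M\cap\Qset z_n$.

We first show that $V$ is a torsion $\TT_0$-module. Put
\[
L_0=\sum_{n(m)\ge0}Y^m\PP,\qquad L_1=\sum_{n(m)>0}Y^m\PP=Y^{m_0}L_0 .
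\]
The $(\TT_0,\PP)$-bimodule $L_0/L_1$ is generated by the class of $1$.

If $n$ is a boundary of $R$, then $\phi(I_n)\subseteq L_1$ by \eqref{one}. So $1\in L_1$, by nondegeneracy. If $n$ is not a boundary, pick $r\in R$ such that the minimum of $n$ on its support is $-k<0$. Then $Y^{km_0}r=t+r'$, where $0\ne t\in\TT_0$ and $n>0$ on the support of $r'$. By \eqref{one},
\[
t\cdot1=Y^{km_0}\cdot\phi(r)-r'\cdot1\in L_1 .
\]

In both cases the generator is torsion. As $\TT_0$ is an Ore domain, $L_0/L_1$ is torsion. The element $Y^{m_0}$ normalizes $\TT_0$, and $\NN=\bigcup_kY^{-km_0}L_0$. So $\NN/L_1$ is torsion, and so is its subquotient $V$.

A finite basis of $V$ is killed by a nonzero element of $\TT_0$, which then kills $V$. The annihilator of $V$ is thus a nonzero ideal of $\TT_0$, and it contains a nonzero central element. The exponents of central monomials of $\TT_0$ are $\omega$-orthogonal to $\Ker n$, so they are multiples of $z$.

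Hence the invertible operator $T=(Y^z\mid V)$ satisfies a nonzero polynomial over $\KK$. Its powers $T^j$, $j\in\Zset$, span a finite dimensional $\KK$-space, so $w$ is bounded above on all their matrix entries. By \eqref{had}, $j\detw T$ is bounded above for $j\in\Zset$. Thus $\detw T=0$.
\end{proof}

\subsection{Proof of Proposition \ref{law}}
We prove by induction on $|L|$ that $\tr c_L=0$ for every intermediate $L$. If $|L|=0$, then all $L/Y^mL$ vanish and $c_L=0$. Assume $|L|>0$. By Lemma \ref{symbol}(ii) we may replace $L$ by any intermediate bimodule in which it has finite codimension. We call this a finite enlargement.

For $g\in M$ we have $Y^gL\subseteq Y^{-m}L$ for some $m\in M_+$. So $L+Y^gL$ is a finite enlargement of $L$. Put
\[
L[g]=\sum_{k\ge0}Y^{kg}L,
\]
and call $g$ \emph{integral} if $\dim L[g]/L<\infty$. This notion is unchanged by a finite enlargement $L'$. Indeed $L'\subseteq Y^{-m}L$ for some $m\in M_+$, so that $L[g]\subseteq L'[g]\subseteq Y^{-m}L[g]$.

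\smallskip
\emph{Case 1: there is $g$ such that neither $g$ nor $-g$ is integral.}
Write $L_{[a,b]}=\sum_{a\le k\le b}Y^{kg}L$. Multiplication by $Y^g$ induces surjections
\[
L_{[0,k]}/L_{[0,k-1]}\longrightarrow L_{[0,k+1]}/L_{[0,k]} .
\]
The dimensions of these spaces therefore stabilize. After replacing $L$ by $L_{[0,k]}$ for a large $k$, we may assume that they are all equal. Then for $a,b\ge0$ the natural surjection
\[
L_{[0,b]}/L\longrightarrow L_{[-a,b]}/L_{[-a,0]}
\]
is between spaces of equal dimension, so it is injective. This means that $L[g]\cap L[-g]=L$, and we have an exact sequence
\[
0\to L\to L[g]\oplus L[-g]\to L[g]+L[-g]\to0 .
\]
By Lemma \ref{drop}, the inductive hypothesis applies to $L[g]$, to $L[-g]$ and to their sum. Lemma \ref{symbol}(i) gives $\tr c_L=0$.

\smallskip
\emph{Case 2: for every $g$, at least one of $\pm g$ is integral.}
If $g$ is integral, then
\[
\ell_L(g)=\dim L[g]/Y^gL[g]\ge0 .
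\]
If this number is zero, then $L[g]$ is stable under $Y^{-g}$, so $-g$ is integral as well. It follows that every $g$ with $\ell_L(g)\ge0$ is integral.

The form $\ell_L$ is nonzero, and the monoid $\{g\mid\ell_L(g)\ge0\}$ has finitely many generators $g_1,\dots,g_s$. The bimodule $L[g_1]\cdots[g_s]$ is a finite enlargement of $L$ that is stable under this monoid. Lemma \ref{local} gives $\tr c_L=0$.

\smallskip
This completes the induction. Taking $L=\PP$ and using Lemma \ref{symbol}(iii), we obtain $w_\phi(z_{\ell_\phi})=0$.\qed

\section{Superrigidity of quantum tori}\label{rigid}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $R$ be a framed algebra, $\TT_N$ an arbitrary quantum torus, and $\phi\colon R\to\TT_N$ a nondegenerate homomorphism. Then the sublattice $W=N\cap\Qset v(M)$ does not depend on the order on $N$. Moreover,
\[
\phi(R)\subseteq\TT_W\qquad\text{and}\qquad\rank W=\GK\phi(R).
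\]
\end{theorem}

The last equality follows from the inclusion. Indeed, one can choose $\rank W$ of the elements $\phi(Y_i)$ with independent leading exponents, and the ordered monomials in them are linearly independent.

\subsection{The symplectic case}
Assume that $R$ is symplectic. By \eqref{kerv}, $v\colon M\to N$ is injective for every order.

Let $\Pi$ be the Newton polytope of $\phi(Y_1\cdots Y_d)$. Each vertex $P$ of $\Pi$ is uniquely a sum of vertices of the Newton polytopes of the $\phi(Y_i)$. So $v$ depends only on the vertex $P$ at which the order attains its maximum on $\Pi$, and we denote it by $v_P$.

Let $P$ and $P'$ be joined by an edge, and let $\gamma$ be the primitive vector pointing from $P$ to $P'$. The functionals whose maximum on $\Pi$ is attained exactly on this edge form a nonempty open subset of the annihilator of $\gamma$. Choose such a functional $w$ whose kernel in $N$ is $\Zset\gamma$. In the notation of Section \ref{recip},
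\[
v_{P'}(m)=v_P(m)+\ell_\phi(m)\gamma,\qquad w_\phi=w\circ v_P,\qquad\ell_\phi\ne0 .
\]
By Proposition \ref{law}, the nonzero rational vector $v_P(z_{\ell_\phi})$ is killed by $w$. It is therefore a multiple of $\gamma$. Hence $v_{P'}(M)\subseteq\Qset v_P(M)$, and since both lattices have rank $d$, their rational spans agree. The graph of $\Pi$ is connected, so $W$ does not depend on the order.

Let $0\neq r\in R$. Since $v$ is injective, the terms of $r$ have images with distinct leading exponents, and so $v(\phi(r))\in v(M)\subseteq W$. This holds for every order. Thus all vertices of the Newton polytope of $\phi(r)$ lie in $W$, and $\phi(r)\in\TT_W$.

\subsection{The general case}
Pick $p\in\KK^*$ with $\chi(p)\ne0$. By Definition \ref{framed}(ii), there are $\eta_1,\dots,\eta_s\in\Hom(G,\Zset)$ such that the forms $\eta_j\circ\wt$ restrict to a basis of $\Hom(\rad\omega,\Qset)$. Adjoin to $\TT_M$ commuting invertible elements $K_1,\dots,K_s$ with
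\[
K_jY^m=p^{\eta_j(\wt m)}Y^mK_j .
\]
The extended form on $M\oplus\Zset^s$ is nondegenerate. To see this, let $(m,a)$ lie in its radical. Pairing with $\rad\omega$ gives $a=0$. Pairing with $M$ then gives $m\in\rad\omega$, and pairing with $\Zset^s$ gives $m=0$. So $R'=R[K_1^{\pm1},\dots,K_s^{\pm1}]$ is a symplectic framed algebra.

Let $\TT'$ be the quantum torus generated by the group algebra $\bigoplus_{g\in G}\KK t^g$ and commuting elements $K_j^{\pm1}$, with $K_jt^g=p^{\eta_j(g)}t^gK_j$. Define
\[
\phi'\colon R'\to\TT_N\otimes\TT',\qquad\phi'(K_j)=1\otimes K_j,\quad\phi'(r)=\phi(r)\otimes t^{\deg r}
\]
for homogeneous $r\in R$.

A boundary $n'$ of $R'$ vanishes on $\Zset^s$, so it restricts to a boundary $n$ of $R$, with $I_n\subseteq I_{n'}$. The ideal $I_n$ is graded and the $t^g$ are units. Hence $\phi'$ is nondegenerate, and the symplectic case applies to it.

Extend a given order on $N$ to $N\oplus G\oplus\Zset^s$. The leading exponent map of $\phi'$ is $(m,a)\mapsto(v(m),\wt m,a)$. Projecting to $N$ gives the assertions for $\phi$. This proves Theorem \ref{main}.\qed

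\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
Let $R$ be a quantum nilpotent algebra mapping onto $S$, and let $\phi\colon R\to\TT_N$ be the composite map. Let $J$ be the kernel of the homomorphism $r\mapsto\sum_g\phi(r_g)t^g$ from $R$ to the domain $\TT_N[G]$, where the $r_g$ are the homogeneous components of $r$. Then $J$ is graded and completely prime.

By Lemma \ref{cgl}, $R/J$ is framed. The map $\phi$ factors through it and kills no nonzero homogeneous element, so $\phi(Y_i)\neq0$. Its image is isomorphic to the simple algebra $S$. Hence it is nondegenerate, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $R$ is full, every embedding in a quantum torus is nondegenerate, and Theorem \ref{main} applies. Suppose that $R$ has a boundary $n$, and let $t$ be a central variable. The formula $Y^m\mapsto(1+t)^{n(m)}Y^m$ defines an embedding $R\to\TT_M[t^{\pm1}]$. The supports of the images of the $Y_i$ span a lattice of rank $d+1$, whereas $\GK R=d$.
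\end{proof}

\begin{corollary}\label{normal}
Let $R$ be a quantum nilpotent algebra and $\phi\colon R\to\TT_N$ a homomorphism that sends every homogeneous prime element to a monomial. Then $\phi(R)$ lies in a subtorus of rank $\GK\phi(R)$.
\end{corollary}

\begin{proof}
The ideal $J$ from the proof of Theorem \ref{A} contains no homogeneous prime element, so $J=0$. Every ideal $I_n$ does contain one. Thus $\phi$ is nondegenerate.
\end{proof}

For $R=\UU_q^+(\g)$ this is a condition on $\rank\g$ elements, one for each fundamental weight \cite[Theorem 2.2]{Y}.

\section{The double centralizer theorem}\label{central}

\subsection{Statement of the main result}
In this section $\TT_N$ is uniparameter, with $\qb=q^\Lambda$. Orthogonal complements in $N$ are taken with respect to $\Lambda$.

\begin{theorem}\label{dc}
Let $B\subseteq\TT_N$ be a subalgebra containing the $X^f$ for all $f$ in a submonoid $N_+$ that generates the group $N$. Let $\phi$ be a homomorphism from a framed algebra $R$ to $B$, such that all $\phi(Y_i)$ are nonzero and $S=\phi(R)$ is simple. Let $W$ be the lattice of Theorem \ref{main}. Then:

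{\rm(i)} $W\cap W^\perp=0$, so $W\oplus W^\perp$ has finite index in $N$.

{\rm(ii)} The centralizer of $S$ in $B$ is $C=B\cap\TT_{W^\perp}$.

{\rm(iii)} $C$ contains monomials whose exponents generate the group $W^\perp$.
\end{theorem}

We need the following growth argument, which is of a standard kind \cite{BK}. Recall that domains of finite GK dimension are Ore.

\begin{lemma}\label{finite}
Let $A$ be a subalgebra of a quantum torus $\TT_W$ whose leading exponents span $W\otimes\Qset$. Then finitely many monomials span $\Fract(\TT_W)$ as a left vector space over $\Fract(A)$.
\end{lemma}

\begin{proof}
Let $e=\rank W$, and choose $a_1,\dots,a_e\in A$ with independent leading exponents. Suppose that $u_1,\dots,u_s\in\TT_W$ are left independent over $A$. The $sk^e$ elements $a_1^{i_1}\cdots a_e^{i_e}u_j$, with $0\le i_1,\dots,i_e<k$, are independent over $\KK$. They are supported in a box of side $ck+O(1)$, where $c$ depends only on the $a_i$. So $s\le c^e$, and $V=\Fract(A)\TT_W$ is finite dimensional. Right multiplication by a nonzero element of $\TT_W$ is injective on $V$, hence bijective. Therefore $V=\Fract(\TT_W)$.
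\end{proof}

\subsection{Proof of Theorem \ref{dc}}
(i) Let $m\in M$ satisfy $v(m)\in W^\perp$. Since $v$ preserves commutation bicharacters, $x=\phi(Y^m)\in\Fract(\TT_N)$ commutes with $S$. The set $\{s\in S\mid xs\in S\}$ is then a nonzero ideal, so $x$ lies in the center of $S$, which is a field. Thus $x$ is a unit of $\TT_N$, and $1+x$ is zero or a unit. This forces $x\in\KK$, so $v(m)=0$. As $v(M)$ has finite index in $W$, part (i) follows.

(ii) The subtorus $\TT_{W^\perp}$ commutes with $S\subseteq\TT_W$. Conversely, the leading exponent of an element of $\TT_N$ commuting with $S$ lies in $W^\perp$, by \eqref{comm}. Subtract the leading term and repeat.

(iii) By Lemma \ref{finite} there is a finite set $F\subset W$ such that the $X^f$, $f\in F$, span $\Fract(\TT_W)$ over $\Fract(S)$. So do their right multiples by any monomial of $\TT_W$. Expressing $1$ in such a spanning set and clearing denominators, we get
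\begin{equation}\label{meet}
S\cap\sum_{f\in F}SX^{f+g}\ne0\qquad\text{for all }g\in W .
\end{equation}

Let $F'$ consist of $0$ and a basis of $W^\perp$. Since $N_+$ generates $N$, there is $f_0\in N_+$ with $f_0+F+F'\subseteq N_+$. After replacing $f_0$ by a positive multiple, we may write $f_0=g+g'$ with $g\in W$ and $g'\in W^\perp$.

Fix $f'\in g'+F'$. The set $\{u\in\TT_W\mid uX^{f'}\in B\}$ is an $S$-bimodule, because $X^{f'}$ commutes with $S$. It contains $X^{f+g}$ for all $f\in F$. By \eqref{meet} it meets $S$ in a nonzero ideal, so it contains $1$. Hence $X^{f'}\in C$, and these $f'$ generate $W^\perp$.\qed

\subsection{Proof of Theorem \ref{C}}
We first put $B$ in the form required by Theorem \ref{dc}. Write $B=R_1/P$, where $R_1$ is a uniparameter quantum nilpotent algebra, and let $J$ be the largest graded ideal in $P$. By Lemma \ref{cgl}, $R_1/J$ is framed, with a uniparameter torus $\TT$.

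The ideal $P/J$ contains no nonzero homogeneous element. So it generates a proper ideal of the noetherian localization $\TT$, and this lies in a maximal ideal $\mathfrak m$. The kernel of the commutation bicharacter of $\TT$ is a direct summand of its lattice. Thus $\TT$ is the tensor product of a Laurent polynomial ring and a central simple quantum torus $\TT_N$, whose form $\Lambda$ is nondegenerate. As $\KK$ is algebraically closed, $\TT/\mathfrak m\cong\TT_N$. The simple algebra $B$ embeds in $\TT_N$ and contains the images of the monomials of the frame.

By the proof of Theorem \ref{A}, $S$ is the image of a framed algebra under a map that kills no $Y_i$. So Theorem \ref{dc} applies. It gives $\GK C=\rank W^\perp$, while $\GK S=\rank W$ and $\GK B=\rank N$. This proves (i).

The algebra $S\otimes C$ lies in $\TT_W\otimes\TT_{W^\perp}=\TT_{W\oplus W^\perp}$, and Lemma \ref{finite} applied to $S\otimes C\subseteq\TT_N$ gives (ii). By Theorem \ref{dc}(iii), the centralizer of $C$ in $B$ is $B\cap\TT_{W^{\perp\perp}}=B\cap\TT_W$. This gives (iii).\qed

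\section{Homomorphisms to quantum cluster algebras}\label{cluster}

\subsection{Upper quantum cluster algebras}
Let $q$ be a non-root of unity with a square root in $\KK$. Let $N=\Zset^s$, and let $\TT_N$ be the torus of a quantum seed \cite{BZ}, with $\qb=q^\Lambda$ and exchangeable indices $\ex\subseteq\{1,\dots,s\}$. The columns $b_k\in N$, $k\in\ex$, of the exchange matrix satisfy
\begin{equation}\label{compat}
\Lambda(b_k,f)=d_kf_k\quad\text{for all }f\in N,\qquad d_k>0 .
\end{equation}
In particular they are linearly independent. Connected components refer to the graph on $\ex$ in which $j$ and $k$ are joined if $(b_k)_j\ne0$.

Let $\UU$ be the upper quantum cluster algebra with all frozen variables inverted. It is the intersection of $\TT_N$ with the tori of the adjacent seeds, and it has the following description; see \cite[\S5]{BZ} and, for arbitrary fields, \cite[Chapter 2]{GY1}. For $k\in\ex$ and $j>0$ there are polynomials $P_{k,j}$, of degree $j$ and with nonzero constant term, such that an element $a\in\TT_N$ lies in $\UU$ if and only if
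\begin{equation}\label{upper}
\text{the part of $a$ of degree $-j$ in $X_k$ lies in }P_{k,j}(X^{b_k})\TT_N
\end{equation}
for all $k\in\ex$ and $j>0$.

The algebra $\UU$ is framed. We take for $G$ the quotient of $N$ by the saturated span of the $b_k$, and condition (ii) of Definition \ref{framed} follows from \eqref{compat}. It is full if it has no nonzero proper graded ideals. It is also full if the seed is injective-reachable in the sense of \cite{Q}. Indeed, a boundary vanishes on the frozen directions, and in that case each $-e_k$, $k\in\ex$, occurs modulo frozen directions as an exponent in some quantum cluster variable.

\subsection{The splitting theorem}
The following result contains Theorem \ref{D}.

\begin{theorem}\label{split}
Let $\phi$ be a homomorphism from a framed algebra $R$ to $\UU$ with all $\phi(Y_i)\ne0$. Assume that $R$ is full or that $\phi(R)$ is simple. Let $W$ be the lattice of Theorem \ref{main}, and let $E$ be the set of $k\in\ex$ such that $X_k$ occurs in some element of $\phi(R)$.

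{\rm(i)} We have $b_k\in W$ for $k\in E$, and $b_k\in W^\perp$ for $k\in\ex\setminus E$. The set $E$ is a union of connected components, and $|E|\le\GK\phi(R)$.

{\rm(ii)} Suppose that $\phi(R)$ is simple. Then $\UU$ is graded by the finite group $N/(W\oplus W^\perp)$, with identity component
\[
(\UU\cap\TT_W)\otimes(\UU\cap\TT_{W^\perp}).
\]
The first factor contains $\phi(R)$, and the second is the centralizer of $\phi(R)$.
\end{theorem}

\begin{proof}
(i) By Theorem \ref{main}, $k\in E$ if and only if the $k$-th coordinate is not identically zero on $W$. So \eqref{compat} gives $b_k\in W^\perp$ for $k\notin E$.

Let $k\in E$. We claim that $X_k$ occurs with a negative exponent in some element of $\phi(R)$. Suppose not. Choose an order on $N$ such that $f<f'$ whenever $f_k>f'_k$, and put $n(m)=v(m)_k$. Then $n\neq0$, since $v(M)$ has finite index in $W$.

By \eqref{kerv} and Definition \ref{framed}(ii), $v$ is injective on the support of any homogeneous $r\in R$. Hence the lowest exponent of $X_k$ in $\phi(r)$ equals the minimum of $n$ on the support of $r$. Thus $n$ is a boundary of $R$, and $1\notin\phi(I_n)$. This contradicts the hypothesis and proves the claim.

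By \eqref{upper}, some element of $\phi(R)\subseteq\TT_W$ has a nonzero part divisible by $P_{k,j}(X^{b_k})$. The Newton polytope of this part contains a segment parallel to $b_k$. Hence $b_k\in W$. If $j\in\ex$ and $(b_k)_j\ne0$, it follows that $j\in E$. Finally $|E|\le\rank W$, because the $b_k$ are independent.

(ii) Theorem \ref{dc} applies with $B=\UU$. It shows that the group is finite, and it identifies the centralizer. All $b_k$ lie in $W\oplus W^\perp$, so $\UU$ is graded by \eqref{upper}.

For $k\in E$ we have $b_k\in W$, and the $k$-th coordinate vanishes on $W^\perp$ by \eqref{compat}. So the conditions \eqref{upper} for $k$ cut out a subspace of $\TT_W\otimes\TT_{W^\perp}$ of the form $V_k\otimes\TT_{W^\perp}$. For $k\notin E$ they cut out one of the form $\TT_W\otimes V_k$ in the same way. Intersecting these subspaces gives the stated tensor product.
\end{proof}

In particular, if the exchange matrix is connected and $\phi(R)$ is simple, then either $\phi(R)$ or its centralizer lies in the frozen torus.

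\subsection{Unique factorization}

\begin{corollary}
Let $\UU_1,\dots,\UU_s$ and $\UU'_1,\dots,\UU'_{s'}$ be full upper quantum cluster algebras for the same $q$, with nonempty connected exchange matrices and no frozen variables. Every isomorphism
\[
\phi\colon\UU_1\otimes\dots\otimes\UU_s\longrightarrow\UU'_1\otimes\dots\otimes\UU'_{s'}
\]
maps each $\UU_i$ onto some $\UU'_j$. In particular $s=s'$.
\end{corollary}

\begin{proof}
By \eqref{upper}, the target is the upper quantum cluster algebra of the block diagonal seed. Apply Theorem \ref{split} to $\phi|_{\UU_i}$, and denote the resulting lattice and index set by $W_i$ and $E_i$. Since there are no frozen variables, $W_i$ is supported on $E_i$. It contains the independent vectors $b_k$, $k\in E_i$, so $W_i=\Zset^{E_i}$. In particular $E_i$ is nonempty.

The $W_i$ are mutually orthogonal by \eqref{comm}, and $\Lambda$ is nondegenerate on each block. Hence the $E_i$ are disjoint, and $s\le s'$. By symmetry $s=s'$, so each $E_i$ is a single component. Thus $\phi$ maps the $\UU_i$ into distinct factors $\UU'_j$. These maps are onto, because their tensor product is.
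\end{proof}

\begin{thebibliography}{GY2}

\bibitem[AD]{AD} N. Andruskiewitsch and F. Dumas, \emph{On the automorphisms of $U_q^+(\g)$}, in: Quantum groups, IRMA Lect. Math. Theor. Phys. 12, Eur. Math. Soc., 2008, 107--133.

\bibitem[ADK]{ADK} E. Arbarello, C. De Concini and V. G. Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Proc. Sympos. Pure Math. 49, Part 1, Amer. Math. Soc., 1989, 171--190.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005), 405--455.

\bibitem[BK]{BK} W. Borho and H. Kraft, \emph{\"Uber die Gelfand--Kirillov-Dimension}, Math. Ann. 220 (1976), 1--24.

\bibitem[BrG]{BrG} C. J. B. Brookes and J. R. J. Groves, \emph{Modules over crossed products of a division ring by a free abelian group I}, J. Algebra 229 (2000), 25--54.

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

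\bibitem[Ca]{Ca} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra 260 (2003), 476--518.

\bibitem[CHL]{CHL} W. Chang, M. Huang and J.-R. Li, \emph{Quasi-homomorphisms of quantum cluster algebras}, arXiv:2303.13030.

\bibitem[GY1]{GY1} K. R. Goodearl and M. T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017), no. 1169.

\bibitem[GY2]{GY2} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, in: Commutative algebra and noncommutative algebraic geometry II, MSRI Publ. 68, Cambridge Univ. Press, 2015.

\bibitem[KL]{KL} A. P. Kitchin and S. Launois, \emph{Endomorphisms of quantum generalized Weyl algebras}, arXiv:1311.3907.

\bibitem[La]{La} S. Launois, \emph{Primitive ideals and automorphism group of $U_q^+(B_2)$}, arXiv:math/0412358.

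\bibitem[LLR]{LLR} S. Launois, T. H. Lenagan and L. Rigal, \emph{Quantum unique factorisation domains}, J. London Math. Soc. 74 (2006), 321--340.

\bibitem[LO]{LO} S. Launois and I. Oppong, \emph{Is $A_1$ of type $B_2$?}, arXiv:2411.15946.

\bibitem[MP]{MP} J. C. McConnell and J. J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. 38 (1988), 47--55.

\bibitem[Q]{Q} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017), 2337--2442.

\bibitem[Ri]{Ri} L. Richard, \emph{Sur les endomorphismes des tores quantiques}, Comm. Algebra 30 (2002), 5283--5306.

\bibitem[W]{W} G. A. Willis, \emph{Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices}, New York J. Math. 10 (2004), 1--35.

\bibitem[Y]{Y} M. Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. 20 (2014), 421--464; arXiv:1204.3218.

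\end{thebibliography}
\end{document}
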